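\documentclass[12pt,reqno]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,float,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pt}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\allowdisplaybreaks

\begin{document}

\title{\textsc{How Much Trust Ends a Race to Ruin?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two firms scale a technology that may destroy them both. Each learns of the other's stop with a lag and suspects that the other will never stop. \citet{FKa} bound the probability that two rational firms race forever by a constant over the squared odds of rationality. We compute the largest equilibrium value of this probability in closed form, for all parameters and for unequally trusted firms. It falls to zero at an explicit trust cutoff, and the quadratic bound is attained if and only if that cutoff is infinite. For equally trusted firms we determine the entire set of equilibrium probabilities.
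\end{abstract}

\section{Introduction}

In September 2026 the heads of several leading AI firms endorsed slowing down frontier development \citep[see][]{FKb}. A firm that acts on such a statement takes two risks. Its rival may not have meant it, and even a rival who did may be slow to notice the stop. How sure must each firm be of the other before an endless race can be ruled out? And does better monitoring lower that requirement?

\citet{FKa}, henceforth FK, provide a model in which to ask these questions. Two firms scale until they choose to stop, and a disaster may strike as long as either is scaling. Stops are detected at rate $\omega$. Each firm is rational with odds $\ell$ and is otherwise a crazy type that never stops. FK's main result, their Proposition~9, identifies two thresholds, $\underline\ell<\bar\ell$ in their leading case.\footnote{Numbering and comparisons refer to the July 2026 arXiv version. A draft dated August 17, 2026 also circulates; we have not examined its full text.} Below $\underline\ell$ nobody stops. Between the thresholds, an immediate stop and an endless race are both equilibria. Above $\bar\ell$, two rational firms race forever with probability at most $(\bar\ell/\ell)^2$. This bound is positive at every level of trust, so it leaves open whether any trust short of certainty suffices.

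Our main result replaces the bound with the exact value. There is a third threshold $\ell^*\in[\bar\ell,+\infty]$, which we give in closed form. For $\ell>\bar\ell$, the largest equilibrium probability that two rational firms race forever is
\[
\left(\frac{1/\ell-1/\ell^*}{1/\bar\ell-1/\ell^*}\right)^{2}\quad\text{if }\ell<\ell^*,
\qquad\text{and}\qquad 0\quad\text{if }\ell\ge\ell^* .
\]
The roots of one quadratic polynomial decide whether $\ell^*$ is finite, and both cases occur under FK's hypotheses. In their numerical example, $\ell^*$ is finite whenever $\bar\ell$ is. At one of the news rates they plot, and with a prior probability of rationality of $20\%$, their bound allows an endless race with probability $0.34$. The exact worst case is zero.

The quadratic bound comes from asking whether a firm would like to stop very late. But a rational rival who does not hold out has to stop at some date, and the firm could time its own stop to meet that one. Holding out is therefore optimal only if the rival's date is hard to guess. The rival can hide it by spreading it over a long interval, but this invites the firm to stop first. We solve for the distribution of dates that makes stopping least attractive, and show that it is itself played in an equilibrium.

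We also allow the firms to be trusted unequally. If one firm's odds are above $\bar\ell$ and the other's are below, rational firms stop in every equilibrium. Raising trust in the second firm can thus bring ruin back. Faster news can do the same: the worst case can be zero at moderate transparency and positive at high transparency. Finally, for equally trusted firms, we find every ruin probability that equilibrium allows, including at the boundaries between zones.

\section{Related Literature}

\paragraph{AI races.}
The model and the thresholds $\underline\ell$ and $\bar\ell$ are FK's. So is the comparison between stopping and waiting for a signal: both branches of our kernel $K$, and the quasi-convexity of its right branch, appear in their proof of Proposition~9. Their Proposition~13 extends the three zones and the quadratic bound to slow news. What we add is the cutoff $\ell^*$, the equilibria that attain the worst case, the treatment of unequal trust, and the full set of ruin probabilities. \citet{FKb} study reversible choices of speed against a moving safety threshold, and \citet{Gan} studies when monitoring can support a pause agreement. In a static race, \citet{ABS} find that better information about capabilities can raise risk.

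\paragraph{Reputation and attrition.}
Types that never yield go back to \citet{KW}. \citet{HWW} characterize the complete-information war of attrition, and \citet{AG} solve a two-sided reputational one. Concessions are seen at once in those models. With delayed detection, our worst equilibrium can have both firms place an atom on the last date of the mixing phase, whereas in \citet{AG} an atom can occur only at the first. \citet{FIK} study observation lags in repeated games.

\paragraph{Games of timing.}
Finding an equalizing strategy from an integral or differential equation, and certifying it with a strategy for the opponent, is the classical method for zero-sum games of timing \citep{Shiffman,Karlin}. We apply it to an auxiliary zero-sum game. \citet{PS} study timing games with unobserved actions whose equilibria also combine gradual stopping with atoms.

\section{Model}\label{sec:model}

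\paragraph{Technology and payoffs.}
We use FK's stationary environment. Firm $i\in\{1,2\}$ stops irreversibly at a date $\tau_i\in[0,\infty]$, and its technology at date $t$ is $t\wedge\tau_i$. We write $j$ for its rival. A disaster that ends all profits arrives at rate $\lambda$ until both firms have stopped. A rational firm's payoff is
\[
U(\tau_i,\tau_j)=\int_0^\infty e^{-rt-\lambda(t\wedge(\tau_i\vee\tau_j))}\,e^{\alpha(t\wedge\tau_i)-\beta(t\wedge\tau_j)}\de t .
\]

\paragraph{Transparency and trust.}
After a firm stops, its rival receives a conclusive signal with an independent $\mathrm{Exp}(\omega)$ lag. Firm $j$ is rational with probability $p_j\in(0,1)$ and otherwise never stops. Trust in firm $j$ is measured by the odds $\ell_j:=p_j/(1-p_j)$. Types and private randomizations are independent across firms. An equilibrium is a perfect Bayesian equilibrium: play is sequentially rational, and beliefs follow Bayes' rule wherever it applies. Its \emph{ruin probability} is
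\[
R:=\mathbb P\big(\tau_1=\tau_2=+\infty\ \big|\ \text{both firms are rational}\big).
\]

\begin{assumption}\label{ass}
$r,\alpha,\beta,\omega>0$ and $\lambda>\alpha$.
\end{assumption}

The inequality $\lambda>\alpha$ says that a firm wants to stop once its rival has. FK's Proposition~9 also assumes $\beta<\alpha$, $r>\alpha-\beta$, $\omega\ge\beta$, $\underline\ell<\bar\ell$, and $\ell_1=\ell_2$. Our main result needs none of these.

\paragraph{Values and thresholds.}
Define the rates
\[
\delta:=r+\lambda-\alpha+\beta,\qquad a:=\omega+r+\lambda+\beta,\qquad b:=\omega-\beta ,
\]
so that $a>\delta>0$ and $\delta+b>0$. Per unit of current flow, the values of racing forever, of stopping first against a rival who stops on detection, and of waiting to detect a rival who has just stopped are
\[
V_R=\frac1\delta,\qquad V_S(\omega)=\frac{r+\omega}{r(\omega+r+\lambda+\beta)},\qquad V_W(\omega)=\frac{r+\omega}{r(\omega+r+\lambda-\alpha)} .
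\]
Stopping together is worth $1/r$. Three differences matter most: the cost $N$ of stopping against a crazy rival, the prize $A$ of a reciprocated stop, and the lag cost $C$ of waiting for proof. With $\bar\omega:=r\alpha/(\lambda-\alpha+\beta)$, they are
\begin{gather*}
N:=V_R-V_S(0)>0,\qquad
A:=V_S(\omega)-V_R=\frac{(\lambda-\alpha+\beta)(\omega-\bar\omega)}{r\delta a},\\
C:=\frac1r-V_W(\omega)=\frac{\lambda-\alpha}{r(\delta+b)}>0 .
\end{gather*}
We also write $B:=1/r-V_S(\omega)=(\lambda+\beta)/(ra)$ and $D:=V_W(\omega)-V_R=A+B-C$. FK's thresholds are
\[
\bar\ell:=\begin{cases}N/A&\text{if }\omega>\bar\omega,\\ +\infty&\text{otherwise,}\end{cases}
\qquad\qquad
\underline\ell:=\frac{N}{1/r-V_W(\omega\vee\beta)} .
\]
In particular, $\underline\ell=N/C$ when $\omega\ge\beta$. Finally, let $\nu_j:=N/\ell_j$.

\paragraph{Plans.}
The \emph{plan} $x\in[0,\infty]$ stops at date $x$ or at the first signal, whichever comes first. We call the plan $\infty$ \emph{holding out}. Define
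\[
K(t):=\begin{cases}Ce^{bt}&\text{if }t\le0,\\ A+Be^{-at}-De^{-\delta t}&\text{if }t\ge0,\end{cases}
\qquad K(\infty):=A .
\]
This is the gain from stopping now, instead of holding out, against a rational rival whose planned date lies $t$ units ahead.

\begin{lemma}[Reduction to plans]\label{lem:plans}
If rational firm $j$ draws its plan from $F_j$, then firm $i$'s payoff from a finite plan $x$ exceeds its payoff from holding out by
\[
p_j\,e^{-\delta x}\big[f_j(x)-\nu_j\big],\qquad\text{where}\quad f_j(x):=\int_{[0,\infty]}K(y-x)\,F_j(\de y).\tag{GAIN}\label{eq:gain}
\]
The equilibrium outcomes are exactly those generated by Nash equilibria $(F_1,F_2)$ of the game in plans, and an equilibrium exists.
\end{lemma}

Let $\pt t$ denote the unit mass at $t$, and call a probability measure $H$ on $[0,\infty)$ a \emph{schedule}. Write $F_j=s_j\pt\infty+(1-s_j)H_j$, where $H_j$ is a schedule. Every stop is eventually detected, so $R=s_1s_2$. By \eqref{eq:gain} and continuity of $f_j$, a profile with $s_1s_2>0$ is an equilibrium if and only if, for each firm $i$,
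\[
f_j\le\nu_j\ \text{ on }[0,\infty),\qquad\text{with equality on }\supp H_i\text{ if }s_i<1.\tag{EQ}\label{eq:eq}
\]

\section{The Worst Equilibrium}

\paragraph{The trust cutoff.}
The cutoff depends on the roots $z_1,z_2$ of
\[
q(z):=z^2+\Big(\delta-\frac{(\alpha+\beta)\omega}{\lambda}\Big)z+\frac{\lambda-\alpha+\beta}{\lambda}\,(\omega-\bar\omega)(\omega-\beta).
\]
When $\omega>\bar\omega\vee\beta$, both $q(0)$ and $q(b)$ are positive (Lemma~\ref{lem:kernel}), so the cases below are exhaustive.

\begin{definition}[Trust cutoff]\label{def:cutoff}
If $\omega\le\bar\omega$ or $\omega<\beta$, let $\ell^*:=\bar\ell$. If $\omega=\beta>\bar\omega$, let $\ell^*:=\bar\ell\vee\underline\ell$. If $\omega>\bar\omega\vee\beta$, let
\[
\ell^*:=\begin{cases}
\bar\ell&\text{if the roots are real and negative},\\
+\infty&\text{if the roots lie in }(0,b),\\
\bar\ell\,\big[1+G(z_2)e^{z_2T^*}\big]&\text{if the roots are nonreal or exceed }b,
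\end{cases}
\]
where
\[
G(z):=\frac{(1+z/a)(1+z/\delta)}{z/b-1},\qquad T^*:=\frac{\log G(z_1)-\log G(z_2)}{z_2-z_1}.
\]
The logarithm is the principal branch, and $T^*:=-G'(z_2)/G(z_2)$ at a double root.
\end{definition}

In the last case, $T^*$ and $G(z_2)e^{z_2T^*}$ turn out to be real and positive. For $\ell\ge\bar\ell$, define
\[
s^*(\ell):=\begin{cases}
1&\text{if }\ell=\bar\ell,\\[2pt]
\dfrac{1/\ell-1/\ell^*}{1/\bar\ell-1/\ell^*}&\text{if }\bar\ell<\ell<\ell^*,\\[8pt]
0&\text{otherwise.}
\end{cases}
\]

\begin{proposition}[Exact worst case]\label{prop:main}
The ruin probability attains a maximum $\overline R$ over all equilibria.
\begin{itemize}[leftmargin=2.4em]
\item[(i)] \emph{Neither firm highly trusted.} If $\ell_1,\ell_2\le\bar\ell$, then $\overline R=1$.
\item[(ii)] \emph{Both firms highly trusted.} If $\ell_1,\ell_2\ge\bar\ell$, then $\overline R=s^*(\ell_1)\,s^*(\ell_2)$.
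\item[(iii)] \emph{One firm highly trusted.} If $\ell_i<\bar\ell<\ell_j$, then $\overline R=0$.
\end{itemize}
\end{proposition}

With equal trust $\ell>\bar\ell$, part (ii) gives $\overline R=(\bar\ell/\ell)^2$ when $\ell^*=\infty$. In every other case $\overline R$ is strictly smaller, and it vanishes for $\ell\ge\ell^*$. When $\ell^*=\bar\ell$, as it is whenever $\omega<\beta$, the worst case drops from one to zero as trust passes $\bar\ell$.

\paragraph{The pull of a schedule.}
For a schedule $H$, define
\[
k_H(x):=\int K(y-x)\,H(\de y),\qquad v(H):=\sup_{x\ge0}k_H(x),\qquad v^*:=\inf_Hv(H).
\]
We call $v(H)$ the \emph{pull} of $H$. It measures how strongly a rival who stops according to $H$ draws a firm away from holding out, since $f_j=s_jA+(1-s_j)k_{H_j}$. A schedule is \emph{balanced} if $k_H=v(H)$ on $\supp H$. The weaker the pull, the more holding out is consistent with \eqref{eq:eq} at high trust. The next lemma finds the weakest pull.

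\begin{lemma}[Minimal pull]\label{lem:pull}
\leavevmode
\begin{itemize}[leftmargin=2.4em]
\item[(i)] If $\omega<\beta$, every schedule has infinite pull.
\item[(ii)] If $\omega=\beta$, then $C\le v(H)\le A\vee C$ for every $H$, and $\pt0$ is balanced with pull $C$.
\item[(iii)] If $\omega>\beta$, then $v^*=N/\ell^*<C$, and every $v\in(v^*,C]$ is the pull of a balanced schedule. If $v^*<A$, so is $v^*$. If $v^*=A>0$, no schedule has pull $v^*$.
\end{itemize}
In particular, whenever $\omega>\bar\omega$ we have $N/\ell^*=v^*\wedge A$, and if $v^*<A$ then some balanced schedule has pull $v^*$.
\end{lemma}

The number $v^*$ is the upper value of a zero-sum game in which one player hides a stopping date and the other tries to meet it. Suppose $\omega>\beta$ and $\bar\ell<\ell^*<\infty$. Then the hider's optimal schedule has a density on $[0,T^*]$ and an atom at $T^*$, and the seeker's optimal strategy is that schedule run backward in time. If instead $\bar\ell<\ell^*=\infty$, an atom at zero followed by an exponential density has zero pull.

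Unequal trust requires one more fact: in an equilibrium with ruin, the firms cannot use schedules with different pulls.

\begin{lemma}[Equal pull]\label{lem:equal}
Suppose $\omega>\beta$. If $k_{H_1}=v(H_1)$ on $\supp H_2$ and $k_{H_2}=v(H_2)$ on $\supp H_1$, then $v(H_1)=v(H_2)\le C$.
\end{lemma}

Lemmas~\ref{lem:plans}--\ref{lem:equal} are proved in the appendix. Given them, the proposition follows quickly.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Part (i).} Here $\nu_1,\nu_2\ge A$, so $s_1=s_2=1$ satisfies \eqref{eq:eq}.

\emph{Part (ii).} Take an equilibrium with $s_1s_2>0$. We claim that $s_j\le s^*(\ell_j)$ for each $j$. This is trivial if $\ell_j=\bar\ell$. If $\ell_j>\bar\ell$, then $\nu_j<A$, so \eqref{eq:eq} gives $s_j<1$ and
\[
s_jA+(1-s_j)v^*\le\sup_{x\ge0}f_j(x)\le\nu_j<A .
\]
Hence $v^*<A$, $v^*=N/\ell^*$, and $0<s_j\le(\nu_j-v^*)/(A-v^*)=s^*(\ell_j)$. This proves the upper bound.

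If the bound is zero, any equilibrium attains it. If $\ell_1=\ell_2=\bar\ell$, part (i) applies. Otherwise $\ell^*>\bar\ell$ and both odds lie in $[\bar\ell,\ell^*)$. Lemma~\ref{lem:pull} then provides a balanced schedule $H$ with pull $v^*$. Set
\[
F_j=s^*(\ell_j)\pt\infty+\big(1-s^*(\ell_j)\big)H .
\]
Since $s^*(\ell_j)A+(1-s^*(\ell_j))v^*=\nu_j$, this profile satisfies \eqref{eq:eq}.

\emph{Part (iii).} Label the firms so that $\nu_1<A<\nu_2$, and suppose an equilibrium has $s_1s_2>0$. From $f_1\le\nu_1$ we get $s_1<1$ and $v(H_1)<A$. Then $f_2=\nu_2$ on $\supp H_1$, so $s_2<1$ and $v(H_2)>A$. If $\omega\le\beta$, the inequalities $v(H_1)<A<v(H_2)$ contradict Lemma~\ref{lem:pull}(i)--(ii). If $\omega>\beta$, they contradict Lemma~\ref{lem:equal}, whose hypothesis follows from \eqref{eq:eq}.
\end{proof}

\paragraph{Stopping without coordination.}
Above the cutoff, a firm need not predict its rival's plan correctly. It only needs to know that a rational rival stops on a signal.

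\begin{corollary}[A deadline]\label{cor:deadline}
If $\ell_j>\ell^*$, holding out is not a best response to any $F_j$. If in addition $\omega>\beta$ and $\ell^*>\bar\ell$, every best response $x$ to every $F_j$ satisfies
\[
x\le T^*+\frac1\delta\log\frac{1/(\underline\ell\wedge\bar\ell)-1/\ell_j}{1/\ell^*-1/\ell_j}.
\]
\end{corollary}

\paragraph{Transparency.}
FK show that faster news can remove the best equilibrium at intermediate trust. At high trust it can make the worst equilibrium worse. Write $\bar\ell(\omega)$ to show the dependence on the news rate, and let $\bar\ell(\infty):=N/(1/r-V_R)$.

\begin{corollary}[Fast news restores ruin]\label{cor:news}
Let $\ell_1=\ell_2=\ell>\bar\ell(\infty)$. Then $\overline R\to(\bar\ell(\infty)/\ell)^2>0$ as $\omega\to\infty$. If also $\bar\omega<\beta$ and $\ell>\bar\ell(\beta)$, then $\overline R=1$ for $\omega\le\bar\omega$ and $\overline R=0$ for all $\omega$ slightly below $\beta$.
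\end{corollary}

\begin{proof}
As $\omega\to\infty$ we have $0\le v^*\le C\to0$ and $A\to1/r-V_R$, which gives the limit. For the second claim, $\bar\ell=\infty$ when $\omega\le\bar\omega$, while $\ell>\bar\ell(\omega)=\ell^*$ for $\omega$ slightly below $\beta$.
\end{proof}

When news is slow, holding out risks a long and dangerous race against a rival who has already stopped. Fast news removes that cost, and with it the pull of the rival's schedule.

\subsection{Illustrative Examples}

\begin{example}[A finite cutoff]
Take FK's parameters $(r,\lambda,\alpha,\beta)=(0.1,1,0.5,0.25)$. Then $\bar\omega=1/15$ and
\[
q(z)=z^2+(0.85-0.75\,\omega)z+0.75\,(\omega-\tfrac1{15})(\omega-\tfrac14).
\]
For $\omega>\beta$, the roots are negative up to $\omega\approx0.463$ and nonreal beyond it. So $\ell^*$ is finite for every $\omega>\bar\omega$, and the quadratic bound is strict throughout the high-trust zone. Table~\ref{tab:numbers} compares it with the exact value.
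\end{example}

\begin{table}[H]\centering\small
\begin{tabular}{@{}lcccccc@{}}
\toprule
news rate $\omega$&$0.4$&$0.5$&$0.8$&$2$&$5$&$\to\infty$\\
\midrule
$\bar\ell$&0.259&0.211&0.145&0.086&0.064&0.049\\
$\ell^*$&0.259&0.212&0.211&0.324&0.637&$\infty$\\
quadratic bound (capped at one)&1&0.711&0.335&0.117&0.065&0.039\\
exact worst case $\overline R$&1&0&0&0.011&0.029&0.039\\
\bottomrule
\end{tabular}
\caption{Thresholds, and ruin probabilities at $\ell_1=\ell_2=1/4$}\label{tab:numbers}
\end{table}

\begin{example}[An infinite cutoff]
Take $(r,\lambda,\alpha,\beta,\omega)=(1,1.1,1,0.1,5.5)$, so that the hazard barely exceeds the gain from scaling. Then $0<A=0.1/9.24<C=0.1/6.6$, and all of FK's hypotheses hold. Here $b=5.4$ and $\lambda q(z)=1.1z^2-4.73z+0.54$. Since $q(1)<0$, the roots lie in $(0,b)$. For every $\ell>\bar\ell$, some equilibrium therefore has ruin probability exactly $(\bar\ell/\ell)^2$.
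\end{example}

\section{All Equilibrium Ruin Probabilities}

We now take $\ell_1=\ell_2=\ell$ and ask which ruin probabilities below the maximum can occur. Let
\[
s_0:=\frac{N/\ell-C}{A-C}.
\]
If a rational rival holds out with probability $s_0$ and otherwise stops at date zero, a firm is indifferent between those two plans. We use $s_0$ only where $A\ne C$.

\begin{proposition}[The set of ruin probabilities]\label{prop:set}
Let $\mathcal R$ be the set of equilibrium ruin probabilities. For $\ell\ne\bar\ell$, it is as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llccc@{}}
\toprule
&&$\omega<\beta$&$\omega=\beta$&$\omega>\beta$\\
\midrule
(a)&$\ell<\underline\ell\wedge\bar\ell$&$\{1\}$&$\{1\}$&$\{1\}$\\
(b)&$\underline\ell\le\ell<\bar\ell$&$\{0,1\}$&$\{0,s_0^2,1\}$&$[0,s_0^2]\cup\{1\}$\\
(c)&$\bar\ell<\ell<\underline\ell$&$\{0\}$&$[0,s_0^2]$&$\{0\}\cup[s_0^2,s^*(\ell)^2]$\\
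(d)&$\ell>\bar\ell$ and $\ell\ge\underline\ell$&$\{0\}$&$\{0\}$&$[0,s^*(\ell)^2]$\\
\bottomrule
\end{tabular}
\end{center}
For $\ell=\bar\ell$:
\begin{itemize}[leftmargin=2.4em]
\item[(e)] $\mathcal R=\{1\}$ if $\omega<\beta$ and $\bar\ell<\underline\ell$;
\item[(f)] $\mathcal R=[0,1]$ if $\omega=\beta$ and $\bar\ell\le\underline\ell$, or if $\omega>\beta$ and $\bar\ell<\ell^*$;
\item[(g)] $\mathcal R=\{0,1\}$ otherwise.
\end{itemize}
\end{proposition}

Row (a), and the presence of $0$ and $1$ in row (b) and of $0$ in row (d), are FK's findings under their hypotheses. Row (b) adds that medium trust leaves a gap: an equilibrium in which anyone ever stops has ruin probability at most $s_0^2<1$. Row (c) has a gap at the other end. There a simultaneous stop is not an equilibrium, and for $\omega>\beta$ either one firm plans to stop for sure or ruin has probability at least $s_0^2>0$.

\section{Conclusion}

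In FK's stationary environment, the trust needed to rule out an endless race between equally trusted rational firms is the cutoff $\ell^*$. It is determined by how well a firm can hide the date of its stop. The quadratic bound is exact when that date can be hidden so well that trying to meet it gains nothing. Otherwise, whenever a high-trust zone exists, a finite level of trust is enough. Two questions remain open.

\paragraph{Risk during finite races.}
Like FK's main result, ours concerns the probability of racing forever. Disaster can also strike during a race that would have ended. Corollary~\ref{cor:deadline} limits how late such races are planned to end, but we do not compute the largest total probability of disaster.

\paragraph{Other environments.}
Our closed forms use two firms, exponential payoffs, a constant hazard, and exponential detection. Running a schedule backward to obtain the seeker's strategy relies on $K$ depending only on the difference between dates. We do not know whether the minimax bound is attained in equilibrium without stationarity.

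\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem[Abreu and Gul(2000)]{AG} Abreu, D. and F. Gul (2000): ``Bargaining and Reputation,'' \emph{Econometrica}, 68, 85--117.

\bibitem[Armstrong et al.(2016)]{ABS} Armstrong, S., N. Bostrom, and C. Shulman (2016): ``Racing to the Precipice: A Model of Artificial Intelligence Development,'' \emph{AI \& Society}, 31, 201--206.

\bibitem[Fudenberg et al.(2014)]{FIK} Fudenberg, D., Y. Ishii, and S. D. Kominers (2014): ``Delayed-Response Strategies in Repeated Games with Observation Lags,'' \emph{Journal of Economic Theory}, 150, 487--514.

\bibitem[Fudenberg and Koh(2026a)]{FKa} Fudenberg, D. and A. Koh (2026a): ``Racing to Ruin,'' arXiv:2607.27638.

\bibitem[Fudenberg and Koh(2026b)]{FKb} Fudenberg, D. and A. Koh (2026b): ``Cooperating against Catastrophe,'' arXiv:2609.28291.

\bibitem[Gan(2026)]{Gan} Gan, L. (2026): ``Agreements Have a Clock: Compute Growth and the Verification of AI Restraint,'' arXiv:2611.04272.

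\bibitem[Glicksberg(1952)]{Glicksberg} Glicksberg, I. L. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society}, 3, 170--174.

\bibitem[Hendricks et al.(1988)]{HWW} Hendricks, K., A. Weiss, and C. Wilson (1988): ``The War of Attrition in Continuous Time with Complete Information,'' \emph{International Economic Review}, 29, 663--680.

\bibitem[Karlin(1959)]{Karlin} Karlin, S. (1959): \emph{Mathematical Methods and Theory in Games, Programming, and Economics}, vol.~II, Addison-Wesley.

\bibitem[Kreps and Wilson(1982)]{KW} Kreps, D. M. and R. Wilson (1982): ``Reputation and Imperfect Information,'' \emph{Journal of Economic Theory}, 27, 253--279.

\bibitem[Park and Smith(2008)]{PS} Park, A. and L. Smith (2008): ``Caller Number Five and Related Timing Games,'' \emph{Theoretical Economics}, 3, 231--256.

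\bibitem[Shiffman(1953)]{Shiffman} Shiffman, M. (1953): ``Games of Timing,'' in \emph{Contributions to the Theory of Games II}, Princeton University Press, 97--123.

\end{thebibliography}

\appendix
\begin{center}\large\textbf{APPENDIX}\end{center}

\section{Omitted Proofs}

\paragraph{Technical lemmas.}
Let $L(t):=K(t)-Ce^{bt}$, which vanishes for $t\le0$. A hat denotes the Laplace transform on $[0,\infty)$. All transforms below are rational functions, and we use the same symbol for their continuations. Write $q(z)=z^2+q_1z+q_0$, and note that $q_0=r\delta abA/\lambda$.

\begin{lemma}[The kernel]\label{lem:kernel}
\leavevmode
\begin{itemize}[leftmargin=2.4em]
\item[(i)] If $0\le t'<t<t''<\infty$, then $K(t)<K(t')\vee K(t'')$. If $b\ge0$, then $K$ is bounded and Lipschitz, and $K\le A\vee C$.
\item[(ii)] If $b>0$, then $K''+\delta K'>0$ on $\R\setminus\{0\}$.
\item[(iii)] $\lambda q(b)=(\lambda-\alpha)b(a+b)$, $L'(0+)=-\lambda/r$, and
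\[
\hat L(z)=\frac Az+\frac B{z+a}-\frac D{z+\delta}-\frac C{z-b}
=-\frac\lambda r\,\frac{q(z)}{z(z+a)(z+\delta)(z-b)} .\tag{LT}\label{eq:lt}
\]
\end{itemize}
\end{lemma}

\begin{proof}
On $(0,\infty)$, the function $e^{\delta t}K'(t)=\delta D-aBe^{-(a-\delta)t}$ is strictly increasing. Together with $K(0)=C$ and $K(\infty)=A$, this gives (i). For (ii), $K''+\delta K'$ equals $a(a-\delta)Be^{-at}$ for $t>0$ and $b(b+\delta)Ce^{bt}$ for $t<0$.

For (iii), $A+B=C+D$ implies
\[
(z+\delta)\hat L(z)=\frac{\delta A}{z}-\frac{(a-\delta)B}{z+a}-\frac{(\delta+b)C}{z-b}.
\]
We have $(\delta+b)C=(\lambda-\alpha)/r$. Also $(a-\delta)B=\delta A+\alpha/r$, because $aB=(\lambda+\beta)/r$ and $\delta(A+B)=(\lambda-\alpha+\beta)/r$. Therefore
\[
-r\,z(z+a)(z+\delta)(z-b)\hat L(z)=(\lambda-\alpha)z(z+a)+(z-b)(\alpha z-r\delta aA).
\]
Substituting $r\delta aA=(\lambda-\alpha+\beta)\omega-r\alpha$ shows that the right side is $\lambda q(z)$. This gives \eqref{eq:lt} and the value of $q(b)$. Finally, $L(0)=0$, so $L'(0+)=\lim_{z\to\infty}z^2\hat L(z)=-\lambda/r$.
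\end{proof}

\begin{lemma}[Gaps]\label{lem:gap}
Let $b>0$ and $0\le x_0<x_1$. If a schedule $H$ puts no mass on $(x_0,x_1)$ and $k_H(x_0)\le k_H(x_1)$, then $L(x_1-x_0)<0$.
\end{lemma}

\begin{proof}
Let $d:=x_1-x_0$ and suppose $L(d)\ge0$, so that $K(d)>C=K(0)$. Fix $t>0$. Lemma~\ref{lem:kernel}(i), applied to $0<d<t+d$, gives $K(t+d)>K(d)>K(0)$. Applied to $0<t<t+d$, it then gives $K(t+d)>K(t)$. Hence $K(y-x_0)>K(y-x_1)$ for every $y\ge x_1$. The same holds for $y\le x_0$ because $b>0$. Integrating gives $k_H(x_0)>k_H(x_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plans}]
After a signal the rival's technology is frozen. Whatever its level, the derivative of the firm's payoff in its own stopping date has the sign of $\alpha-\lambda<0$. So in any equilibrium a rational firm stops as soon as a signal arrives, and its play from date zero is a distribution over plans.

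\emph{Payoffs.} For $t,d\ge0$, both $U(t,t+d)$ and $U(t+d,t)$ have the form
\[
\frac{1-e^{-\delta t}}{\delta}+e^{-\delta t}\Big[\frac{1-e^{-\rho d}}{\rho}+\frac{e^{-\rho d}}r\Big],
\]
with $\rho=r+\lambda+\beta$ in the first case and $\rho=r+\lambda-\alpha$ in the second. Under plans $x$ and $y$ we have $t=x\wedge y$ and $d=X\wedge|x-y|$, where $X\sim\mathrm{Exp}(\omega)$. Thus $\Ex[e^{-\rho d}]=(\omega+\rho e^{-(\omega+\rho)|x-y|})/(\omega+\rho)$. The payoff of plan $x$ against plan $y$ is therefore
\[
\Pi(x,y)=\begin{cases}
V_R+e^{-\delta x}\big[A+Be^{-a(y-x)}\big]&\text{if }x\le y,\\
V_R+e^{-\delta y}\big[D+Ce^{-(\delta+b)(x-y)}\big]&\text{if }y\le x,
\end{cases}
\]
with $\Pi(\infty,\infty)=V_R$. In both cases $\Pi(x,y)-\Pi(\infty,y)=e^{-\delta x}K(y-x)$. Against a crazy rival, plan $x$ yields $V_R-Ne^{-\delta x}$. Averaging over types gives \eqref{eq:gain}.

\emph{Existence.} These payoffs are continuous on $[0,\infty]^2$. A game with compact metric action spaces and continuous payoffs has a mixed Nash equilibrium \citep{Glicksberg}.

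\emph{Sequential rationality.} Any equilibrium is optimal at date zero, so it induces a Nash equilibrium in plans. For the converse we argue as in FK's Online Appendix~I. Let $(F_1,F_2)$ be a Nash equilibrium. An active firm $i$ receives no signal by $t$ with probability at least $1-p_j$, so Bayes' rule determines its belief there. All plans $x\ge t$ produce the same play before $t$, and the same outcome if a signal has arrived by then. The date-zero payoff of such a plan is thus a strictly increasing affine function of its continuation payoff at the no-signal history at $t$.

At that history, prescribe $F_i$ conditioned on $[t,\infty]$ if this set has positive probability. The conditional distribution is concentrated on date-zero maximizers, so it is optimal. Otherwise prescribe the earliest maximizer of the date-zero payoff on $[t,\infty]$. It exists by compactness, is monotone and hence measurable in $t$, and does not change before it is reached. After a signal, prescribe an immediate stop, which is optimal under every belief. The result is an equilibrium with the same outcome.
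\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pull}]
\emph{Parts (i) and (ii).} The kernel is bounded below. If $b<0$, then $K(y-x)\to\infty$ as $x\to\infty$, so $k_H(x)\to\infty$ by Fatou's lemma. If $b=0$, then $k_H(x)\to C$ by bounded convergence, $K\le A\vee C$, and $k_{\pt0}\equiv C$.

\emph{Part (iii).} Let $b>0$. We construct a family of balanced schedules, show that no schedule has less pull than their infimum, and evaluate that infimum.

\smallskip
\emph{Step 1: a family of measures.} Let
\[
m:=\frac{rbC}{\lambda}=\frac{\lambda-\alpha}{\lambda}\cdot\frac b{\delta+b}\in(0,1),
\qquad
n(z):=\frac{q(z)-m(z+a)(z+\delta)}{z-b}.
\]
The numerator of $n$ vanishes at $b$ by Lemma~\ref{lem:kernel}(iii), so $n$ is linear with leading coefficient $1-m$. Let $M$ be the function with $\hat M=n/q$. Equivalently,
\[
M''+q_1M'+q_0M=0,\qquad M(0)=1-m,\qquad M'(0)+q_1M(0)=n(0).
\]
Let $\bar T\in(0,\infty]$ be the first positive zero of $M$. Put $h:=bM-M'$ and $\mu:=m\pt0+h(t)\de t$. Then
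\[
\hat\mu(z)=1-(z-b)\hat M(z)=\frac{m(z+a)(z+\delta)}{q(z)}.\tag{MU}\label{eq:mu}
\]

We claim that $h>0$ on $[0,\bar T)$. First,
\[
h(0)=\lim_{z\to\infty}z\big(\hat\mu(z)-m\big)=m\big(a+(\alpha+\beta)\omega/\lambda\big)>0 .
\]
At a zero of $h$ in $(0,\bar T)$ we would have $M'=bM$, and so $h'=bM'-M''=q(b)M>0$. This cannot happen at a first zero, which proves the claim.

For finite $T\in[0,\bar T]$, define the positive measure $\mu^T:=\mu|_{[0,T]}+M(T)\pt T$. Using $h=bM-M'$, we find
\[
\int e^{-bu}\mu^T(\de u)=1,\qquad W(T):=\mu^T([0,T])=1+b\int_0^TM(t)\de t .
\]

\smallskip
\emph{Step 2: balanced schedules.} Let $g_T(y):=\int K(y-u)\,\mu^T(\de u)$. By \eqref{eq:lt} and \eqref{eq:mu}, $\hat L\hat\mu=-bC/[z(z-b)]$. Hence $\int_{[0,y]}L(y-u)\,\mu(\de u)=C(1-e^{by})$ for $y\ge0$. Since $K(t)=Ce^{bt}+L(t)$ and $L$ vanishes on $(-\infty,0]$,
\[
g_T(y)=C\ \text{ for }0\le y\le T,\qquad g_T(y)=Ce^{by}\ \text{ for }y\le0.\tag{FLAT}\label{eq:flat}
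\]
Let $H^T$ be the law of $T-u$ when $u$ is drawn from $\mu^T/W(T)$. Then $k_{H^T}(x)=g_T(T-x)/W(T)$, so $H^T$ is balanced with pull $C/W(T)$. As $T$ rises from $0$ to $\bar T$, this pull falls continuously and strictly from $C$ to
\[
w:=\lim_{T\uparrow\bar T}C/W(T).
\]

\smallskip
\emph{Step 3: every schedule has pull at least $w$.} For any schedule $H$, Fubini's theorem gives
\[
W(T)\,v(H)\ge\int k_H\de\mu^T=\int g_T\de H.\tag{DUAL}\label{eq:dual}
\]
If $\bar T=\infty$, then \eqref{eq:flat} and \eqref{eq:dual} yield
\[
v(H)\ge\frac{C}{W(T)}H([0,T])-\|K\|_\infty H((T,\infty)),
\]
and the right side tends to $w$ as $T\to\infty$.

Suppose $\bar T<\infty$. The measure $\mu^{\bar T}$ has no atom at $\bar T$, and $K$ is Lipschitz and differentiable away from zero. So $g_{\bar T}$ is differentiable at $\bar T$, and its derivative there is zero by \eqref{eq:flat}. For $y\ge\bar T$,
\[
e^{\delta y}g_{\bar T}'(y)=\int e^{\delta u}\big[\delta D-aBe^{-(a-\delta)(y-u)}\big]\mu^{\bar T}(\de u),
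\]
which is increasing in $y$ and hence nonnegative. Therefore
\[
g_{\bar T}\ge C\quad\text{on }[0,\infty].\tag{SEEK}\label{eq:seek}
\]
Now \eqref{eq:dual} gives $v(H)\ge w$. In both cases, then, $v^*=w$.

\smallskip
\emph{Step 4: the value of $w$.} Let $c:=ma\delta/b>0$, so that $n(z)=q(z)/(z-b)-cG(z)$. The transform of $M'-z_1M$ is $n(z_2)/(z-z_2)$. Thus
\[
M'(t)-z_1M(t)=-c\,G(z_2)e^{z_2t},\tag{ROOT}\label{eq:root}
\]
and the same holds with the roots exchanged. Integrating the differential equation for $M$ and using $n(0)=c-q_0/b$ gives
\[
q_0W(T)=b\big[c-M'(T)-q_1M(T)\big].\tag{MASS}\label{eq:mass}
\]
When $A\ne0$ we have $bc/q_0=C/A$. Since $q(b)>0$, there are two cases.

\emph{Case 1: the roots are real, with $z_1\le z_2<b$.} Because $z_1+z_2=-q_1>-\delta$, we have $z_2>-\delta>-a$, and so $G(z_2)<0$. By \eqref{eq:root},
\[
M(t)=e^{z_1t}\Big[M(0)+c\,|G(z_2)|\int_0^te^{(z_2-z_1)u}\de u\Big]>0,
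\]
so $\bar T=\infty$. If $z_2\ge0$, then $M$ is bounded away from zero for $t\ge1$. Hence $W\to\infty$ and $w=0$. This covers roots in $(0,b)$. It also covers every $\omega\le\bar\omega$, since then $q(0)\le0<q(b)$. If $z_2<0$, then $A>0$ and $M,M'\to0$. So \eqref{eq:mass} gives $W\to C/A$, and $w=A$.

\emph{Case 2: the roots are nonreal or exceed $b$.} Here $q_0>0$, so $A>0$. For distinct roots, \eqref{eq:root} gives
\[
M(t)=-c\,\frac{G(z_2)e^{z_2t}-G(z_1)e^{z_1t}}{z_2-z_1}.
\]
If they are real, then $G(z_1),G(z_2)>0$. So $M$ is eventually negative, and its only zero is $T^*$. If they are nonreal, label them so that $\operatorname{Im}z_2>0$. Then $M(t)=-c\operatorname{Im}[G(z_2)e^{z_2t}]/\operatorname{Im}z_2$. Since $M(0)>0$, the argument of $G(z_2)$ lies in $(-\pi,0)$, and the first positive zero is $-\arg G(z_2)/\operatorname{Im}z_2=T^*$. At a double root, $M(0)=n'(z_2)=-cG'(z_2)$, so $M(t)=-ce^{z_2t}[G'(z_2)+tG(z_2)]$, whose zero is again $T^*>0$.

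Thus $\bar T=T^*<\infty$. A nonzero solution of a second-order linear equation has only simple zeros, so $M'(T^*)<0$. By \eqref{eq:root}, $G(z_2)e^{z_2T^*}=-M'(T^*)/c$ is real and positive for either labeling of the roots. Then \eqref{eq:mass} gives
\[
W(T^*)=\frac CA\big[1+G(z_2)e^{z_2T^*}\big].
\]
In every case, $w=N/\ell^*$.

\smallskip
\emph{Step 5: attainment.} If $v^*<A$, either Case 2 holds or the roots lie in $(0,b)$. In Case 2, $H^{T^*}$ is balanced with pull $v^*$. If $z\in(0,b)$ is a root, then \eqref{eq:lt} gives $\int_\R K(t)e^{-zt}\de t=0$. Hence, for $x\ge0$,
\[
\int_0^\infty K(y-x)e^{-zy}\de y=-\int_{-\infty}^0Ce^{b(y-x)}e^{-zy}\de y=-\frac{Ce^{-bx}}{b-z}.
\]
The schedule $H=\frac zb\pt0+(1-\frac zb)\,ze^{-zy}\de y$ therefore has $k_H\equiv0$, so it is balanced with pull $v^*=0$.

If $v^*=A>0$, the roots are negative. Then $\mu$ has mass $C/A$ and an everywhere positive density, and $\mu^T\to\mu$ in total variation. By \eqref{eq:flat}, $\int(A-k_H)\de\mu=0$ for every schedule $H$. So $v(H)=A$ would force $k_H\equiv A$. This is impossible, because $k_H(x)\to0$ as $x\to\infty$.

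The last sentence of the lemma follows from parts (i)--(iii) and Definition~\ref{def:cutoff}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equal}]
Write $k_j$, $v_j$, and $\Sigma_j$ for $k_{H_j}$, $v(H_j)$, and $\supp H_j$.

\smallskip
\emph{Step 1: the supports agree away from zero.} If $x>0$ lies outside $\Sigma_j$, then $k_j$ is smooth near $x$, and $k_j''(x)-\delta k_j'(x)>0$ by Lemma~\ref{lem:kernel}(ii). So $x$ does not maximize $k_j$, and hence $x\notin\Sigma_i$. The two supports therefore have the same positive dates, and $\Sigma:=\Sigma_1\cap\Sigma_2$ is nonempty.

If $\Sigma$ is unbounded, then $v_j=\lim_{x\to\infty}k_j(x)=0$ for both firms, and we are done. Otherwise, evaluating $k_j$ at $\max\Sigma$ gives $0<v_j\le C$. Define the signed measure $\sigma:=H_1/v_1-H_2/v_2$ and the function $k_\sigma:=k_1/v_1-k_2/v_2$, which vanishes on $\Sigma$. It suffices to show that $\sigma=0$, because its total mass is $1/v_1-1/v_2$. Let $t_0:=\min\Sigma$.

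\smallskip
\emph{Step 2: $\sigma$ vanishes on $(t_0,\infty)$.} Suppose instead that $T:=\max\supp\sigma>t_0$. Then $T\in\Sigma$, and $k_\sigma(T)=0$ says that $\int e^{by}\sigma(\de y)=0$. Consequently,
\[
k_\sigma(x)=\int_{(x,T]}L(y-x)\,\sigma(\de y)\qquad\text{for }0\le x\le T .
\]

First suppose that $\Sigma$ has a largest element $x_0$ below $T$. Then $0=k_\sigma(x_0)=L(T-x_0)\,\sigma(\{T\})$. Lemma~\ref{lem:gap}, applied to $H_1$, gives $L(T-x_0)<0$. So $\sigma$ vanishes on $(x_0,\infty)$, contrary to the definition of $T$.

Otherwise $\Sigma$ accumulates at $T$ from below. Choose $x_0\in\Sigma$ with $x_0<T$ and $\int_0^{T-x_0}|L''(u)|\de u<\lambda/r$, and let $\Phi(x):=\int(y-x)^+\sigma(\de y)$. Taylor's formula and $L'(0+)=-\lambda/r$ give
\[
k_\sigma(x)=-\frac\lambda r\,\Phi(x)+\int_0^{T-x}L''(u)\,\Phi(x+u)\de u .
\]
The function $\Phi$ is continuous, and it is affine on each component of $[x_0,T]\setminus\Sigma$. So $|\Phi|$ attains its maximum over $[x_0,T]$ at a point of $\Sigma$. There $k_\sigma=0$, and the choice of $x_0$ forces that maximum to be zero. Thus $\Phi=0$ on $[x_0,\infty)$. Its distributional second derivative $\sigma$ then vanishes on $(x_0,\infty)$, which is again a contradiction.

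\smallskip
\emph{Step 3: the first dates.} Now $\sigma$ is supported on $\{0,t_0\}$, and $k_\sigma(t_0)=0$ gives $\int e^{by}\sigma(\de y)=0$. So $\sigma=0$ unless $t_0>0$ and $\sigma(\{0\})\ne0$. In that case $0$ belongs to exactly one support, say $\Sigma_1$, and so $\sigma(\{0\})>0>\sigma(\{t_0\})$. We have $k_2(0)=k_2(t_0)=v_2$, so Lemma~\ref{lem:gap} applied to $H_2$ gives $L(t_0)<0$. Hence
\[
\frac{k_1(0)}{v_1}-1=k_\sigma(0)=L(t_0)\,\sigma(\{t_0\})>0,
\]
which contradicts $k_1\le v_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deadline}]
For every $F_j$, Lemma~\ref{lem:pull} gives $\sup f_j\ge v^*\wedge A=N/\ell^*>\nu_j$. So some finite plan beats holding out.

Under the additional hypotheses, Case 2 of the proof of Lemma~\ref{lem:pull} applies. By \eqref{eq:seek}, $\int f_j\de\mu^{T^*}=\int g_{T^*}\de F_j\ge C$, so $f_j\ge v^*$ somewhere in $[0,T^*]$. Since $f_j\le A\vee C$, \eqref{eq:gain} shows that a best response $x$ satisfies
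\[
e^{-\delta x}\big[(A\vee C)-\nu_j\big]\ge e^{-\delta T^*}(v^*-\nu_j).
\]
Dividing by $N$ and taking logarithms gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:set}]
Let $\nu:=N/\ell$. By \eqref{eq:eq}, $1\in\mathcal R$ if and only if $\nu\ge A$, that is, $\ell\le\bar\ell$. The first two steps follow the proofs of FK's Propositions~9 and~13. We include them because our hypotheses are weaker.

\smallskip
\emph{Step 1: cases (a) and (e).} If $b\ge0$ and $\ell<\underline\ell\wedge\bar\ell$, then $f_j\le A\vee C<\nu$, so holding out is the only best response.

Now let $b<0$, $\ell<\underline\ell$, and $\ell\le\bar\ell$. These inequalities say that $\delta\nu>(\lambda-\alpha)/r$ and $\nu\ge A$. Suppose some firm uses finite plans in equilibrium. Let $t_0$ be the smallest date in either support, and say $t_0\in\supp F_i$. Then $t_0$ maximizes $e^{-\delta x}[f_j(x)-\nu]$. Since $K$ is Lipschitz on $[-1,\infty)$, the right derivative of this function at $t_0$ is $e^{-\delta t_0}$ times
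\[
\Big(\delta\nu-\frac{\lambda-\alpha}r\Big)F_j(\{t_0\})+\int_{(t_0,\infty]}\big[\delta(\nu-A)+(a-\delta)Be^{-a(y-t_0)}\big]F_j(\de y).
\]
This is strictly positive unless $F_j=\pt\infty$. But holding out is not a best response to $F_i$, because $v(H_i)=\infty$. So both firms hold out.

\smallskip
\emph{Step 2: zero ruin.} Against $\pt0$, the gain \eqref{eq:gain} is proportional to $u(x):=e^{-\delta x}(Ce^{-bx}-\nu)$, with $u(\infty)=0$. Suppose $\ell\ge\underline\ell$. If $b\ge0$, then $\nu\le C$, so $u(x)\le C-\nu=u(0)$. If $b<0$, then $e^{\delta x}u'(x)=\delta\nu-e^{-bx}(\lambda-\alpha)/r\le0$. Either way $(\pt0,\pt0)$ is an equilibrium, and $0\in\mathcal R$.

In row (c) with $b\ge0$ we have $C<\nu<A$. Holding out is then a best response to $\pt0$, and stopping at zero is a best response to $\pt\infty$, so $0\in\mathcal R$. In row (c) with $b<0$, Proposition~\ref{prop:main} gives $\mathcal R=\{0\}$.

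\smallskip
\emph{Step 3: values in $(0,1)$ when $\ell\ne\bar\ell$.} Take an equilibrium with $0<s_1s_2<1$. If $s_j=1$, then $f_j\equiv A\ne\nu$, and \eqref{eq:eq} would force $s_i=1$. So $s_1,s_2\in(0,1)$. By \eqref{eq:eq}, $\nu$ lies strictly between $A$ and the finite number $v(H_j)$, and
\[
s_j=S\big(v(H_j)\big),\qquad\text{where}\quad S(v):=\frac{\nu-v}{A-v}.
\]
Conversely, suppose a balanced schedule has pull $v$ and $\nu$ is strictly between $A$ and $v$. If both firms use that schedule and hold out with probability $S(v)$, then \eqref{eq:eq} holds and $R=S(v)^2$. Note that $S(C)=s_0$.

If $b<0$, no schedule has finite pull, so $\mathcal R\cap(0,1)$ is empty.

If $b>0$, Lemma~\ref{lem:equal} gives $v(H_1)=v(H_2)=v\in[v^*,C]$. By Lemma~\ref{lem:pull}(iii), the feasible pulls are exactly the following.
\begin{itemize}[leftmargin=2em]
\item In row (b), $v^*\le A\vee0<\nu\le C$. So $v$ ranges over $(\nu,C]$, and $S(v)$ over $(0,s_0]$.
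\item In row (c), $C<\nu<A$. So $v$ ranges over $[v^*,C]$, and $S(v)$ over $[s_0,s^*(\ell)]$.
\item In row (d), $\nu<A$ and $\nu\le C$. So $v$ ranges over $[v^*,\nu)$, and $S(v)$ over $(0,s^*(\ell)]$.
\end{itemize}
The first and last ranges may be empty.

Finally let $b=0$. In row (b) every schedule has pull $C$ and $\pt0$ is balanced, so the only value is $s_0^2$. In row (d) every pull is at least $C\ge\nu$, so there is none. In row (c), Proposition~\ref{prop:main} gives $R\le s_0^2$. To attain each positive value up to that bound, fix $s\in(0,s_0]$ and let $v:=(\nu-sA)/(1-s)\in[C,\nu)$. Choose a finite $T\ge0$ with $K(T)=v$, and set
\[
F_1=s\pt\infty+(1-s)\pt T,\qquad F_2=s_0\pt\infty+(1-s_0)\pt0 .
\]
Then $f_2\equiv\nu$. By Lemma~\ref{lem:kernel}(i), $K(T-x)\le v$ for all $x\ge0$, so $f_1\le\nu$ with equality at $0$. Thus \eqref{eq:eq} holds and $R=ss_0$.

\smallskip
\emph{Step 4: cases (f) and (g).} Here $\nu=A>0$. By Lemma~\ref{lem:pull}, case (f) holds exactly when some schedule $H$ has $v(H)\le A$. Given such an $H$, the profile $F_1=s\pt\infty+(1-s)H$, $F_2=\pt\infty$ has $f_1\le\nu$ and $f_2\equiv\nu$. It is therefore an equilibrium for every $s\in[0,1]$, and $\mathcal R=[0,1]$.

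In case (g) every schedule has pull above $A$, so \eqref{eq:eq} leaves $1$ as the only positive ruin probability. Moreover $\ell\ge\underline\ell$. For $b<0$ this holds because case (e) is excluded, and for $b\ge0$ because $C=v(\pt0)>A$. Step 2 then gives $0\in\mathcal R$.
\end{proof}

\end{document}
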